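\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title[A testing theorem for higher order divided differences]{A testing theorem for higher order divided differences in quasi-Banach Schatten spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and $1<p_1,\dots,p_n<\infty$, and suppose that the H\"older combination $p=(p_1;\dots;p_n)$ is less than $1$. If $n\ge3$, suppose also that $p>\frac23$ and that $(p_2;\dots;p_n)$ and $(p_1;\dots;p_{n-1})$ exceed $1$. We determine exactly when the multilinear Schur multiplier of the $n$-th divided difference of $f$ is bounded:
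\[
\Vert T_{f^{[n]}}:S_{p_1}\times\dots\times S_{p_n}\to S_p\Vert\approx\sup_{t\in\R}\Vert T_{f^{[n]}(\,\cdot\,,t,\dots,t,\,\cdot\,)}:S_p\to S_p\Vert .
\]
So boundedness is a linear condition, it depends only on $n$ and $p$, and it can be tested on rank one operators. In particular, for $n-1<\rho<n$, the $S_{\rho/n}$-estimate of the $n$-th operator Taylor remainder holds for all perturbations in $S_\rho$ as soon as it holds for those of rank one.
\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory asks how $f(A)$ changes when a self-adjoint operator $A$ is replaced by $A+X$. To first order the answer is given by the Schur multiplier of the divided difference $f^{[1]}$, see \cite{BS}. At order $n$ it is given by the multilinear Schur multiplier
\begin{equation}\label{Eqn=Problem}
T_{f^{[n]}}:S_{p_1}\times\dots\times S_{p_n}\to S_p,\qquad p=(p_1;\dots;p_n):=\Big(\sum_{i=1}^np_i^{-1}\Big)^{-1},
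\end{equation}
see \cite{ST}. The basic problem is to find the functions $f$ for which \eqref{Eqn=Problem} is bounded.

For $1<p,p_i<\infty$ the problem is solved: it is necessary and sufficient that $f^{(n)}$ be bounded. This is due to Potapov and Sukochev \cite{PS} for $n=1$ and to Potapov, Skripka and Sukochev \cite{PSS} in general. At $p=1$ that condition no longer suffices. Peller \cite{Peller85,Peller06} gave sufficient conditions in terms of Besov spaces. For $n=2$ and $p_1=p_2=2$, Hilbert space duality shows that a symbol gives a bounded map into $S_1$ precisely when its slices in the middle variable are uniformly bounded linear Schur multipliers \cite{CLPST,CLS}.

For $p<1$ neither duality nor averaging is available, and the noncommutative analogue of multilinear Calder\'on--Zygmund theory breaks down \cite[Section 5]{CKV}. The linear problem was studied by Peller \cite{Peller87} and by McDonald and Sukochev \cite{MS}; see \cite{HS} for a recent result on a related question. The first multilinear estimate is that of Caspers and Huisman \cite{CH}. With $p^\sharp=\frac p{1-p}$, they proved that \eqref{Eqn=Problem} is bounded if $f^{(n)}$ is bounded, $f\in\dot B^{n-1+1/p}_{p^\sharp,p}$, and the exponents $(p_2;\dots;p_n)$ and $(p_1;\dots;p_{n-1})$ are at least $1$. This condition is only sufficient, and it asks for more than $n$ derivatives.

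We replace it by a condition that is necessary and sufficient. Put
\begin{equation}\label{Eqn=V}
\phi_t(s,r)=f^{[n]}(s,t,\dots,t,r),\qquad V_p(f)=\sup_{t\in\R}\Vert T_{\phi_t}:S_p\to S_p\Vert .
\end{equation}
The function $\phi_t$ is the first divided difference of $g_t=f^{[n-1]}(\,\cdot\,,t,\dots,t)$. Thus $V_p(f)<\infty$ says that the functions $g_t$ are operator Lipschitz in $S_p$, uniformly in $t$.

\begin{theorem}\label{Thm=Intro}
Let $n\ge2$ and $1<p_1,\dots,p_n<\infty$ with $p=(p_1;\dots;p_n)<1$. If $n\ge3$, assume that
\begin{equation}\label{Eqn=Range}
p>\tfrac23,\qquad (p_2;\dots;p_n)>1,\qquad (p_1;\dots;p_{n-1})>1 .
\end{equation}
There is a constant $C$ such that for every $f\in C^n(\R)$ with $\Vert f^{(n)}\Vert_\infty<\infty$,
\[
V_p(f)\le\Vert T_{f^{[n]}}:S_{p_1}\times\dots\times S_{p_n}\to S_p\Vert\le C\,V_p(f).
\]
\end{theorem}

The class of admissible functions therefore does not depend on how $1/p$ is distributed over the inputs. For $n=2$ the theorem covers all $1<p_1,p_2<\infty$ with $p<1$. For every $n$ it covers the equal exponents $p_i=\rho$ with $n-1<\rho<n$, which is the interior of the range that \cite{CH} allows for Taylor remainders. The resulting description of the remainder estimates is Corollary \ref{Cor=Taylor}. Corollary \ref{Cor=Besov} shows how the condition of \cite{CH} fits in. The exponents that we do not reach are listed in Section \ref{Sect=Discussion}.

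The proof has two parts. In the bilinear case we approximate one input by an iterated commutator of $A$ with an operator of controlled rank. Modulo finite rank, the multiplier then becomes a sum of the linear multipliers $T_{\phi_t}$. The finite rank terms need not be estimated, because the largest singular values are controlled by \cite{PSS}. The approximation uses Cuculescu's projections \cite{Cuc}, in the spirit of the noncommutative Gundy and Calder\'on--Zygmund decompositions \cite{PR,Parcet,CPSZ}.

For higher orders we remove one variable at a time. As in \cite{PSS}, we use a three-term identity and Fourier integrals in the ratio of two differences. Such integrals cannot be estimated by the triangle inequality when $p<1$, so we rewrite them as a row times a column on a larger space. One paraproduct is left over. The condition $V_p(f)<\infty$ forces it to be small outside a sparse set of scales, and on such a set it costs only a logarithm, as triangular truncation does \cite{KP}.

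\vspace{0.3cm}
\noindent{\bf Contents.} Section \ref{Sect=Prelim} fixes the notation and quotes three known theorems. Section \ref{Sect=Bilinear} treats two inputs and Section \ref{Sect=Reduction} gives the inductive step. Theorem \ref{Thm=Intro} and its corollaries are proved in Section \ref{Sect=Main}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
Throughout, $n\ge2$, $\frac12<p<1$, and $f\in C^n(\R)$ has bounded $n$-th derivative. Passing to real and imaginary parts, we take $f$ real valued. We write $\preceq$ for an inequality up to a constant that depends only on $n$ and the exponents; further dependence is shown by a subscript. Hilbert spaces are finite dimensional, apart from $L^2(\R)$. The operator $\xi\otimes\zeta$ maps $\eta$ to $\langle\eta,\zeta\rangle\xi$.

\subsection{Divided differences}
We write $f[\lambda_0,\dots,\lambda_k]$ for $f^{[k]}(\lambda_0,\dots,\lambda_k)$, and $t^{(j)}$ for the point $t$ repeated $j$ times. If $a,a'$ belong to a list of points $S$, then
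\begin{equation}\label{Eqn=Remove}
f[S\setminus a]-f[S\setminus a']=(a'-a)f[S].
\end{equation}
Iterating this gives Newton's formula
\begin{equation}\label{Eqn=Newton}
f[s,r]=(s-t)^{n-1}\phi_t(s,r)+\sum_{k=1}^{n-1}(s-t)^{k-1}f[t^{(k)},r].
\end{equation}

\subsection{Schatten classes}
Let $s_1(x)\ge s_2(x)\ge\dots$ be the singular values of $x$. The functional $\Vert\cdot\Vert_p^p$ is subadditive. If $\rank(y-y')\le M$ and $\sigma\ge p$, then $s_{M+j}(y)\le s_j(y')$, and so
\begin{equation}\label{Eqn=HeadTail}
\Vert y\Vert_p^p\le M^{1-p/\sigma}\Vert y\Vert_\sigma^p+\Vert y'\Vert_p^p .
\end{equation}
An \emph{$R$-contraction} is a contraction of rank at most $R$. Grouping the singular values gives
\begin{equation}\label{Eqn=Blocks}
x=\sum_{j\ge0}s_{2^j}(x)\,x^{(j)},\qquad x^{(j)}\text{ a $2^j$-contraction}.
\end{equation}
Let $\theta>\frac12$, and let $\Lambda$ be a linear map with $\Vert\Lambda x\Vert_p\le\Gamma R^\theta$ for all $R$ and all $R$-contractions $x$. Since $s_{2^j}(g)\le2^{-j/2}\Vert g\Vert_2$, we obtain from \eqref{Eqn=Blocks} that
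\begin{equation}\label{Eqn=Absorb}
\Vert\Lambda g\Vert_p\preceq\Gamma\,(\rank g)^{\theta-\frac12}\Vert g\Vert_2\qquad\text{for every }g .
\end{equation}

\subsection{Schur multipliers}
Let $A_i$ be self-adjoint on $H_i$ with spectral projections $E_i(\lambda)$, $0\le i\le m$. For $x_i:H_i\to H_{i-1}$ and a function $\Phi$ on $\R^{m+1}$ put
\[
T_\Phi(x_1,\dots,x_m)=\sum_{\lambda_0,\dots,\lambda_m}\Phi(\lambda_0,\dots,\lambda_m)E_0(\lambda_0)x_1E_1(\lambda_1)\cdots x_mE_m(\lambda_m).
\]
Let $\Vert\Phi\Vert_{\m_{p_1,\dots,p_m}}$ be the supremum, over all $A_i$, of the norm of $T_\Phi:S_{p_1}\times\dots\times S_{p_m}\to S_{(p_1;\dots;p_m)}$. Taking direct sums, we may assume that all $A_i$ equal one operator $A$, with spectral measure $E$. For $m=1$ we write $\Phi\circ x=T_\Phi(x)$.

In \cite{CH} the multiplier acts on integral kernels of operators on $L^2(\R)$. This makes no difference.

\begin{lemma}\label{Lem=Comparison}
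For bounded continuous $\Phi$, the norm of the multiplier on $L^2(\R)$ equals $\Vert\Phi\Vert_{\m_{p_1,\dots,p_m}}$.
\end{lemma}
\begin{proof}
Take finite rank inputs with compactly supported kernels. Replace $\Phi$ on each cube of a fine grid by its value at the centre. The resulting operator is of the finite dimensional form above. It converges in $S_2$ as the mesh tends to $0$, and Schatten quasi-norms are lower semicontinuous. This gives one inequality. For the other, embed each eigenspace $E_i(\lambda)H_i$ isometrically in $L^2(\lambda,\lambda+\varepsilon)$, compress, and let $\varepsilon\to0$.
\end{proof}

In particular $V_p(f)=\sup_t\Vert\phi_t\Vert_{\m_p}$. By the singular value decomposition, $\Vert\phi_t\Vert_{\m_p}$ is attained on rank one operators. It is thus the supremum of $\Vert[u_i\phi_t(s_i,r_j)v_j]_{i,j}\Vert_p$ over finite sequences $(s_i),(r_j)$ and unit vectors $u,v$. Hence
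\[
|\phi_t|\le V_p(f),\qquad\Vert f^{(n)}\Vert_\infty\le n!\,V_p(f).
\]

\subsection{Three known estimates}
By the Hermite--Genocchi formula, a divided difference with repeated points is an integral of $f^{(n)}$ over a simplex against a polynomial weight. The following is therefore a case of \cite[Theorem 5.3]{PSS}.

\begin{theorem}[\cite{PSS}]\label{Thm=PSS}
Let $\mu_0,\dots,\mu_m\ge1$ have sum $n+1$. If $1<p_i<\infty$ and $(p_1;\dots;p_m)>1$, then $\Vert f[\lambda_0^{(\mu_0)},\dots,\lambda_m^{(\mu_m)}]\Vert_{\m_{p_1,\dots,p_m}}\preceq\Vert f^{(n)}\Vert_\infty$.
\end{theorem}

For a function $\kappa$ on $\R^2$ that is $C^1$ off the diagonal, put
\[
\Vert\kappa\Vert_\HM=\sup_{s,t}|\kappa(s,t)|+\sup_{s\ne t}|s-t|\big(|\partial_s\kappa|+|\partial_t\kappa|\big).
\]
This norm is submultiplicative.

\begin{theorem}[{\cite[Theorem A]{CGPT}}]\label{Thm=CGPT}
If $1<\rho<\infty$, then $\Vert\kappa\Vert_{\m_\rho}\preceq\Vert\kappa\Vert_\HM$.
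\end{theorem}

To pass from $L^2(\R)$ to finite spectra, apply the embedding of Lemma \ref{Lem=Comparison} to $x-\sum_\lambda E(\lambda)xE(\lambda)$. On the diagonal part $\kappa$ acts as multiplication by a bounded function of $A$.

For a function $\Omega$ of several variables, let $\Vert\Omega\Vert_\pi$ be the supremum, over finite product sets, of its norm in $\ell^\infty\widehat\otimes\cdots\widehat\otimes\ell^\infty$. This norm is submultiplicative and dominates the norm of $T_\Omega$ on bounded operators. It does not increase when variables are restricted, fixed or identified.

\begin{theorem}[{\cite[Section 5]{Peller06}}]\label{Thm=Peller}
If $h$ is bounded and its Fourier transform is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, then $\Vert h^{[k]}\Vert_\pi\preceq_k2^{jk}\Vert h\Vert_\infty$ for $k\ge1$.
\end{theorem}

\subsection{Restricted estimates}
We write $\theta_i=1/p_i$. We say that $\Phi$ satisfies the \emph{restricted estimate} at $\theta=(\theta_1,\dots,\theta_m)$ if $\Vert T_\Phi(x_1,\dots,x_m)\Vert_p\preceq\prod_iR_i^{\theta_i}$ for all $R_i$-contractions $x_i$. The set of such $\theta$ is convex.

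\begin{lemma}\label{Lem=Restricted}
Let $U$ be a relatively open subset of $\{\theta:\theta_i>0,\ \sum\theta_i=1/p\}$. If $\Phi$ satisfies the restricted estimate at every point of $U$, then $\Vert\Phi\Vert_{\m_{p_1,\dots,p_m}}\preceq1$ for every $\theta\in U$.
\end{lemma}
\begin{proof}
Expand the inputs by \eqref{Eqn=Blocks} and put $\alpha_{i,j}=2^{j\theta_i}s_{2^j}(x_i)$, so that $\Vert\alpha_i\Vert_{\ell^{p_i}}\preceq\Vert x_i\Vert_{p_i}$. For each $(j_1,\dots,j_m)$, move a small fixed amount $\varepsilon$ of $\theta$ from an index with the largest $j_i$ to one with the smallest. This gives
\[
\Vert T_\Phi(x_1,\dots,x_m)\Vert_p^p\preceq\sum_{j_1,\dots,j_m}2^{-\varepsilon p\max|j_i-j_l|}\prod_i\alpha_{i,j_i}^p .
\]
Fix the differences $j_i-j_1$, apply H\"older's inequality in $j_1$, and sum over the differences.
\end{proof}

\section{Bilinear estimates}\label{Sect=Bilinear}

\subsection{Atoms}
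Let $\mathcal D_k$ be the set of half-open dyadic intervals of length $2^k$. For $I,J\in\mathcal D_k$ write $I\sim J$ if they are equal or adjacent. We call $I\times J$ a \emph{Whitney square} if $I\not\sim J$ but their parents are equal or adjacent. These squares tile $\{s\ne t\}$, and $|s-t|\ge|I|$ on $I\times J$. If $I'$ is dyadic and $t\notin3I'$, then $I'\times\{t\}$ lies in a single Whitney square.

\begin{definition}
A \emph{row atom of size $N$} is an operator $a=\sum_{j\le N}e_j\otimes v_j$, where the $e_j$ are orthonormal and there are dyadic intervals $I_j$ with $E(I_j)e_j=e_j$ and $E(3I_j)v_j=0$.
\end{definition}

Note that $\Vert a\Vert_2^2=\sum_j\Vert v_j\Vert^2$.

\begin{lemma}\label{Lem=Decompose}
Let $x$ be an $R$-contraction and $L\ge1$. Then $x=d+a+b+g$, where for some $N\le2LR$:
\begin{enumerate}
\item $d$ commutes with $A$ and has rank at most $2N$;
\item $a$ and $b^*$ are row atoms of size $N$;
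\item $\Vert d\Vert_2^2,\Vert a\Vert_2^2,\Vert b\Vert_2^2\le R$ and $\Vert g\Vert_2^2\le28R/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be a projection with $x=hxh$ and $\Tr h\le2R$. Put
\[
h_k=\sum_{I\in\mathcal D_k}E(I)hE(I),\qquad X_k=\sum_{I\sim J\text{ in }\mathcal D_k}E(I)xE(J),\qquad D_k=X_{k+1}-X_k .
\]
Choose $k_0<k_1$ such that distinct eigenvalues of $A$ lie in distinct non-adjacent intervals of $\mathcal D_{k_0}$, and the spectrum lies in two adjacent intervals of $\mathcal D_{k_1}$. Then $X_{k_0}$ commutes with $A$, and $X_{k_1}=x$.

Let $Q_{k_0-1}=1$. For $k_0\le k\le k_1$ let $P_k$ be the spectral projection of $Q_{k-1}h_kQ_{k-1}$ for $(1/L,\infty)$, and let $Q_k=Q_{k-1}-P_k$. These projections commute with $E(I)$ for $I\in\mathcal D_k$. Moreover $Q_kh_kQ_k\le1/L$ and $\Tr P_k\le L\Tr(P_kh)$. So $N=\sum_k\Tr P_k\le2LR$. With sums over $k_0\le k<k_1$, define
\begin{align*}
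d&=X_{k_0}-Q_{k_0}X_{k_0}Q_{k_0},& a&=\sum_k(1-Q_k)D_k,\\
g&=Q_{k_0}X_{k_0}Q_{k_0}+\sum_kQ_kD_kQ_k,& b&=\sum_kQ_kD_k(1-Q_k).
\end{align*}
Assertion (1) is clear. Choose an orthonormal basis of the range of $1-Q_{k_1}$ consisting of vectors $e$ in the ranges of the projections $P_iE(I)$, $I\in\mathcal D_i$. For such $e$,
\[
a^*e=\sum_{k\ge i}D_k^*e,\qquad be=\sum_{k\ge i}Q_kD_ke .
\]
Both vectors are annihilated by $E(3I)$, which proves (2). In each of the sums defining $a,b,g$, the $k$-th term is supported on the Whitney squares of side $2^k$. The terms are therefore orthogonal in $S_2$, and the bounds for $d,a,b$ follow from $\Vert x\Vert_2^2\le R$.

Likewise $\Vert Q_kD_kQ_k\Vert_2^2=\Vert Q_kX_{k+1}Q_k\Vert_2^2-\Vert Q_kX_kQ_k\Vert_2^2$. Rearranging,
\[
\Vert g\Vert_2^2=\Vert Q_{k_1}xQ_{k_1}\Vert_2^2+\sum_{k=k_0+1}^{k_1}\big(\Vert Q_{k-1}X_kQ_{k-1}\Vert_2^2-\Vert Q_kX_kQ_k\Vert_2^2\big).
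\]
The $k$-th bracket is at most $\Vert P_kX_kQ_{k-1}\Vert_2^2+\Vert Q_{k-1}X_kP_k\Vert_2^2$. Each $J\in\mathcal D_k$ is a union of two intervals of $\mathcal D_{k-1}$, so $\Vert hE(J)Q_{k-1}\Vert_\infty^2\le2/L$. Hence
\[
\Vert P_kX_kQ_{k-1}\Vert_2^2\le\sum_{I\sim J}\Vert P_kE(I)h\Vert_2^2\,\Vert hE(J)Q_{k-1}\Vert_\infty^2\le\frac6L\Tr(P_kh),
\]
and the other term obeys the same bound. Similarly $\Vert Q_{k_1}xQ_{k_1}\Vert_2^2\le\frac2L\Tr h$. Altogether $\Vert g\Vert_2^2\le\frac{14}L\Tr h$.
\end{proof}

Write $\ad w=Aw-wA$. This is the Schur multiplier with symbol $s-t$.

\begin{lemma}\label{Lem=Commutator}
Let $a$ or $a^*$ be a row atom of size $N$, and let $K\ge1$ be an integer. There are an operator $w=\sum_{\alpha\le KN}\xi_\alpha\otimes\zeta_\alpha$ and real numbers $\tau_\alpha$ such that
\[
\Vert a-\ad^{n-1}w\Vert_2\preceq2^{-K}\Vert a\Vert_2,\qquad\sum_\alpha\Vert(A-\tau_\alpha)^{n-1}\xi_\alpha\Vert^2\Vert\zeta_\alpha\Vert^2\preceq_K\Vert a\Vert_2^2 .
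\]
\end{lemma}
\begin{proof}
Let $a$ be a row atom. On each Whitney square $I\times J$ let $\kappa(s,t)$ be the Taylor polynomial of $s\mapsto(s-t)^{1-n}$, of degree $K-1$, at the centre $c$ of $I$. Since $|s-c|\le\frac13|t-c|$, we have $|(s-t)^{n-1}\kappa(s,t)-1|\preceq2^{-K}$. So $w=\kappa\circ a$ satisfies the first estimate.

Let $\tau_j$ be the centre of $I_j$. For $t\notin3I_j$ the function $\kappa(\cdot,t)$ is a polynomial of degree less than $K$ on $I_j$, of size $\preceq|t-\tau_j|^{1-n}$. Therefore
\[
\kappa(s,t)=\sum_{i<K}\Big(\frac{s-\tau_j}{|I_j|}\Big)^i\kappa_{j,i}(t),\qquad|\kappa_{j,i}(t)|\preceq_K|t-\tau_j|^{1-n}.
\]
Thus $w=\sum_{j,i}e_{j,i}\otimes v_{j,i}$ with $e_{j,i}=|I_j|^{-i}(A-\tau_j)^ie_j$ and $v_{j,i}=\kappa_{j,i}(A)v_j$. Both products
\[
\Vert(A-\tau_j)^{n-1}e_{j,i}\Vert\,\Vert v_{j,i}\Vert\quad\text{and}\quad\Vert(A-\tau_j)^{n-1}v_{j,i}\Vert\,\Vert e_{j,i}\Vert
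\]
are $\preceq_K\Vert v_j\Vert$. The first bound finishes the proof for $a$. The second does so for $a^*$, with $(-1)^{n-1}w^*$ in place of $w$.
\end{proof}

\subsection{The case of two inputs}

\begin{theorem}\label{Thm=Bilinear}
Let $\phi(s,t,r)=\phi_t(s,r)$. If $1<p_1,p_2<\infty$ and $(p_1;p_2)=p$, then $\Vert\phi\Vert_{\m_{p_1,p_2}}\preceq V_p(f)$.
\end{theorem}
\begin{proof}
Assume $V_p(f)\le1$ and write $T=T_\phi$. Fix $\theta'\le\theta<1$ with $\theta+\theta'=1/p$. Then $\theta>\frac12$ and $\theta'>0$. Fix $A$, and let $\Gamma$ be the least constant such that
\[
\Vert T(x,y)\Vert_p\le\Gamma\min\big(R^\theta R'^{\theta'},R^{\theta'}R'^\theta\big)
\]
for all $R$-contractions $x$ and $R'$-contractions $y$. It is finite because the dimension is finite. By Lemma \ref{Lem=Restricted} it suffices to show that $\Gamma\preceq1$. Since $T(x,y)^*=T(y^*,x^*)$, we may assume $R\le R'$, and then the minimum is $R^\theta R'^{\theta'}$.

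Let $L\ge2$ and $K=\lceil\log_2L\rceil$. Apply Lemma \ref{Lem=Decompose} to $x$, and Lemma \ref{Lem=Commutator} to $a$ and $b$. We obtain
\[
x=x'+g',\qquad x'=d+\ad^{n-1}w,\qquad w=\sum_\alpha\xi_\alpha\otimes\zeta_\alpha ,
\]
with $\preceq KLR$ indices $\alpha$. Here $\rank g'\preceq KLR$ and $\Vert g'\Vert_2^2\preceq R/L$. By \eqref{Eqn=Absorb},
\[
\Vert T(g',y)\Vert_p\preceq K^{\theta-\frac12}L^{\theta-1}\,\Gamma R^\theta R'^{\theta'} .
\]
Fix $L$, depending only on $n,p,\theta$, so large that $\Vert T(g',y)\Vert_p^p\le\frac12(\Gamma R^\theta R'^{\theta'})^p$.

We next compute $T(x',y)$ modulo operators of rank $\preceq R$. The range of $T(d,y)$ lies in that of $d$. The last sum in \eqref{Eqn=Newton} has the form $\sum_{i\le n-2}s^i\beta_i(t,r)$, and so
\[
T(\ad^{n-1}w,y)=f^{[1]}\circ(wy)-\sum_{i\le n-2}A^iw\,(\beta_i\circ y).
\]
The last sum here has rank $\preceq R$. By \eqref{Eqn=Newton} with $t=\tau_\alpha$, the operator $f^{[1]}\circ(\xi_\alpha\otimes y^*\zeta_\alpha)$ differs from
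\[
G_\alpha=\phi_{\tau_\alpha}\circ\big((A-\tau_\alpha)^{n-1}\xi_\alpha\otimes y^*\zeta_\alpha\big)
\]
by an operator of rank at most $n-1$. So $T(x',y)-\sum_\alpha G_\alpha$ has rank $\preceq R$. The hypothesis $V_p(f)\le1$ and H\"older's inequality give
\[
\Big\Vert\sum_\alpha G_\alpha\Big\Vert_p^p\le\sum_\alpha\Vert(A-\tau_\alpha)^{n-1}\xi_\alpha\Vert^p\Vert\zeta_\alpha\Vert^p\preceq R^{1-p/2}R^{p/2}=R .
\]
Put $\varepsilon=\min(\theta',\frac14)$ and $\frac1\sigma=\frac12+\varepsilon$. Theorem \ref{Thm=PSS} gives $\Vert T(x',y)\Vert_\sigma\preceq\Vert x'\Vert_2\Vert y\Vert_{1/\varepsilon}\preceq R^{1/2}R'^\varepsilon$. By \eqref{Eqn=HeadTail},
\[
\Vert T(x',y)\Vert_p\preceq R^{1/p-\varepsilon}R'^\varepsilon\le R^\theta R'^{\theta'} .
\]
Thus $\Gamma^p\le C+\frac12\Gamma^p$ with $C\preceq1$.
\end{proof}

\section{Removing a variable}\label{Sect=Reduction}

In this section $V_p(f)\le1$ and $3\le m\le n$. We fix $1<p_1,\dots,p_m<\infty$ with $(p_1;\dots;p_m)=p$. The last three variables of a symbol are called
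\[
t=\lambda_{m-2},\qquad t'=\lambda_{m-1},\qquad r=\lambda_m .
\]
We put $z=(t'-r)/(t-t')$. This is a point of the projective line $\R\cup\{\infty\}$, and we set $z=\infty$ whenever $t=t'$.

\subsection{Rows and columns}
Let $\Vert x\Vert_{\rho,\row}$ be the least constant such that, for every finite family of symbols $\kappa_\alpha$,
\[
\Vert(\kappa_1\circ x\ \ \kappa_2\circ x\ \ \cdots)\Vert_\rho\le\Vert x\Vert_{\rho,\row}\Big(\sum_\alpha\Vert\kappa_\alpha\Vert_\HM^2\Big)^{1/2}.
\]
The operator on the left is a row matrix. Clearly $\Vert x\Vert_\rho\le\Vert x\Vert_{\rho,\row}$.

\begin{lemma}\label{Lem=Row}
If $2\le\rho<\infty$, then $\Vert x\Vert_{\rho,\row}\preceq\Vert x\Vert_\rho$, and the same estimate holds for columns. If $1<\rho<2$, and $x$ is either a row atom of size $N$ or an operator of rank at most $N$ commuting with $A$, then $\Vert x\Vert_{\rho,\row}\preceq N^{\frac1\rho-\frac12}\Vert x\Vert_2$.
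\end{lemma}
\begin{proof}
The first assertion follows from Theorem \ref{Thm=CGPT} and the triangle inequality in $S_{\rho/2}$. For the second, let $\sum\Vert\kappa_\alpha\Vert_\HM^2=1$ and let $X$ be the row. Then $\Vert X\Vert_2\le\Vert x\Vert_2$. If $x$ commutes with $A$, then $\rank X\le N$ and we are done.

Let $x$ be a row atom and $K$ a power of $2$. On each Whitney square $I\times J$, replace $s$ in $\kappa_\alpha(s,t)$ by the centre of the dyadic interval of length $|I|/K$ that contains it. This changes $\kappa_\alpha$ by at most $\Vert\kappa_\alpha\Vert_\HM/K$. So the new row $X_K$ satisfies $\Vert X-X_K\Vert_2\le\Vert x\Vert_2/K$. Its range lies in the span of the $KN$ vectors $E(I')e_j$, where $I'\subset I_j$ is dyadic of length $|I_j|/K$. Summing $\Vert X_1\Vert_\rho$ and the norms $\Vert X_{2K}-X_K\Vert_\rho$ gives the claim.
\end{proof}

Let $\mathcal C$ be the algebra of functions of the form
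\[
c(t,t',r)=\int\kappa_\xi(t,t')\,\kappa'_\xi(t',r)\,d\nu(\xi),
\]
with $\Vert c\Vert_{\mathcal C}$ the infimum of $\int\Vert\kappa_\xi\Vert_\HM\Vert\kappa'_\xi\Vert_\HM\,d|\nu|(\xi)$. For $x=(x_1,\dots,x_m)$ put
\[
[x]=\Vert x_1\Vert_{p_1}\cdots\Vert x_{m-2}\Vert_{p_{m-2}}\,\Vert x_{m-1}\Vert_{p_{m-1},\row}\,\Vert x_m\Vert_{p_m}.
\]

\begin{lemma}\label{Lem=Module}
\begin{enumerate}
\item If $p_m\ge2$ and $c\in\mathcal C$, then $\Vert T_{c\Psi}(x)\Vert_p\preceq\Vert c\Vert_{\mathcal C}\Vert\Psi\Vert_{\m_{p_1,\dots,p_m}}[x]$ for every symbol $\Psi$.
\item If $h$ is smooth on the projective line and $h(0)=h(\infty)=0$, then $h(z)\in\mathcal C$.
\item If $h$ is smooth on the projective line and $(p_{m-1};p_m)>1$, then $h(z)$ has finite $\m_{p_{m-1},p_m}$-norm.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The spectrum is finite, so by approximation we may take $c=\sum_\alpha\kappa_\alpha\kappa'_\alpha$ to be a finite sum with $\Vert\kappa_\alpha\Vert_\HM=\Vert\kappa'_\alpha\Vert_\HM$. Let $X$ be the row $(\kappa_\alpha\circ x_{m-1})_\alpha$ and $Y$ the column $(\kappa'_\alpha\circ x_m)_\alpha$. Replace $A_{m-1}$ by a direct sum of copies of itself. Then
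\[
T_{c\Psi}(x)=T_\Psi(x_1,\dots,x_{m-2},X,Y),
\]
and Lemma \ref{Lem=Row} bounds $Y$.

(2) The functions $y\mapsto h(\pm e^y)$ are Schwartz functions. Put $\kappa_{\xi,\epsilon}(a)=\operatorname{sgn}(a)^\epsilon|a|^{i\xi}$ for $a\ne0$, and $\kappa_{\xi,\epsilon}(0)=0$. Fourier inversion gives
\begin{equation}\label{Eqn=Mellin}
h(a'/a)=\sum_{\epsilon=0,1}\int_\R h_\epsilon(\xi)\,\kappa_{-\xi,\epsilon}(a)\,\kappa_{\xi,\epsilon}(a')\,d\xi
\end{equation}
with Schwartz functions $h_\epsilon$. Finally $\Vert\kappa_{\xi,\epsilon}(s-t)\Vert_\HM\preceq1+|\xi|$.

(3) Away from $t=t'=r$ we can write
\[
h(z)=h_1\Big(\frac{t-t'}{t-r}\Big)+h_2\Big(\frac{t'-r}{t-r}\Big)+h_3(z),
\]
with all $h_i$ as in (2). Indeed, choose $h_1(1)=h(0)$ and $h_2(1)=h(\infty)$. By \eqref{Eqn=Mellin}, each term is an integral of compositions of linear multipliers acting on $x_{m-1}$, $x_m$ or their product. Theorem \ref{Thm=CGPT} applies, and the target is a Banach space. The set $t=t'=r$ contributes a multiple of the product of the diagonal parts of $x_{m-1}$ and $x_m$.
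\end{proof}

\subsection{Sparseness of the oscillation}
For $y\in\R$ and $h>0$ let
\[
\beta(y,h)=h^{-n}\inf_{\deg P\le n}\ \sup_{|s-y|\le h}|f(s)-P(s)| .
\]
Taylor's formula gives $\beta\preceq1$. The next lemma is where $p<1$ is essential.

\begin{lemma}\label{Lem=Sparse}
For $y\in\R$ and $0<\eta\le1$, the number of $k\in\mathbb Z$ with $\beta(y,2^k)>\eta$ is $\preceq\eta^{-p^\sharp-1}$.
\end{lemma}
\begin{proof}
Take $y=0$ and put $\psi(s)=\phi_0(s,0)$. Then $|\psi|\le1$, and $f(s)-s^n\psi(s)$ is a polynomial of degree less than $n$. Moreover $\phi_0(s,r)=(s\psi(s)-r\psi(r))/(s-r)$, so
\begin{equation}\label{Eqn=Max}
|\phi_0(s,r)-\psi(s)|\le4|r|/|s|\qquad\text{when }|r|\le|s|/2 .
\end{equation}
If $\beta(0,h)>\eta$, there is $|s|\le h$ with $|s/h|^n|\psi(s)-\psi(h)|>\eta$. Then $|s|\ge\eta h/2$ and $|\psi(s)-\psi(h)|>\eta$.

Suppose we have $K$ such pairs $(h_i,s_i)$ with $h_{i+1}\ge B^2h_i$, where $B=CK/\eta^2$. Put $r_j=h_j/B$, $r_j'=Bh_j$ and
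\[
M_{ij}=\phi_0(s_i,r_j)-\phi_0(h_i,r_j)-\phi_0(s_i,r'_j)+\phi_0(h_i,r'_j).
\]
By \eqref{Eqn=Max} and the symmetry of $\phi_0$,
\[
M_{ij}=\delta_{ij}\big(\psi(s_i)-\psi(h_i)\big)+O\big((\eta B)^{-1}\big).
\]
For a large absolute constant $C$, all singular values of $M$ are therefore at least $\eta/2$. On the other hand, $M$ is a sum of four matrices, each of $S_p$-norm at most $K$ because $V_p(f)\le1$. So $\eta K^{1/p}\preceq K$, that is, $K\preceq\eta^{-p^\sharp}$.

Let $K$ be the first integer violating this bound. Among any $K\lceil2\log_2B\rceil$ dyadic scales we can find $K$ that are separated as above. Hence fewer than $K\lceil2\log_2B\rceil\preceq\eta^{-p^\sharp-1}$ scales satisfy $\beta(0,2^k)>\eta$.
\end{proof}

\subsection{The paraproduct}
Let $\bl$ be a list of the variables $\lambda_0,\dots,\lambda_{m-3}$ with fixed positive multiplicities. Let $i,j\ge1$ be such that the following differences have order $n$:
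\begin{equation}\label{Eqn=Omega}
\omega=f[\bl,t^{(i)},t'^{(j+1)}]-f[\bl,t^{(i+1)},t'^{(j)}].
\end{equation}
For $t\ne t'$, \eqref{Eqn=Remove} gives $\omega=(t'-t)f[\bl,t^{(i+1)},t'^{(j+1)}]$. Applying \eqref{Eqn=Remove} to each term of \eqref{Eqn=Omega} shows also that $(t'-t)\omega$ is a fixed linear combination of divided differences of order $n-1$.

\begin{lemma}\label{Lem=OneScale}
Fix $t'$ and $h>0$. Regard $\omega$ as a function of $\lambda_0,\dots,\lambda_{m-3}$ and of $t$ in the shell $h/2\le|t-t'|\le2h$. For $D\ge2$ and $0\le l\le m-3$:
\begin{enumerate}
\item $\Vert\omega\Vert_\pi\preceq1$;
\item $\Vert\omega\,1_{|\lambda_l-t'|>Dh}\Vert_\pi+\Vert(\omega-\omega|_{\lambda_l=t'})\,1_{|\lambda_l-t'|<h/D}\Vert_\pi\preceq D^{-1/3}$;
\item $\Vert\omega\Vert_\pi\preceq D^{-1/3}+D\,\beta(t',2Dh)^{1/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By translation and dilation take $t'=0$ and $h=1$. Let $f_k$ be the Littlewood--Paley pieces of $f$, so that $\Vert f_k\Vert_\infty\preceq2^{-kn}$. Let $\omega_k$ be the symbol \eqref{Eqn=Omega} formed with $f_k$. We have $\omega=\sum_k\omega_k$ pointwise: use the expression of order $n-1$ at high frequencies, and that of order $n+1$ at low frequencies. The same two expressions and Theorem \ref{Thm=Peller} give $\Vert\omega_k\Vert_\pi\preceq2^{-|k|}$. This proves (1).

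By \eqref{Eqn=Remove}, $\omega_k$ is $t/\lambda_l$ times a difference of two divided differences of order $n$. So its norm on $|\lambda_l|>D$ is $\preceq1/D$. Also $\omega_k-\omega_k|_{\lambda_l=0}$ is $t\lambda_l$ times a sum of divided differences of order $n+2$. So its norm on $|\lambda_l|<1/D$ is $\preceq4^k/D$. Taking the minimum with $2^{-|k|}$ and summing over $k$ gives (2).

For (3), by (2) we may restrict all variables to $[-D,D]$. Let $P$ be optimal for $\beta=\beta(0,2D)$. Let $\vartheta$ be smooth, equal to $1$ near $[-1,1]$, and supported in $[-2,2]$. Then $\omega$ is unchanged if we replace $f$ by $\tilde f=(f-P)\vartheta(\cdot/D)$. We have $\Vert\tilde f\Vert_\infty\preceq\beta D^n$. Since $\beta\preceq1$, we also have $|P^{(n)}|\preceq1$, and hence $\Vert\tilde f^{(n)}\Vert_\infty\preceq1$ by the inequalities for intermediate derivatives. The expression of order $n-1$ now gives the bound
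\[
\sum_k2^{k(n-1)}\min(\beta D^n,2^{-kn})\preceq D\beta^{1/n}.\qedhere
\]
\end{proof}

Fix a smooth function $\chi$ that equals $1$ near $0$ and is supported in $[-\frac1{100},\frac1{100}]$.

\begin{proposition}\label{Prop=Paraproduct}
If $p_m\ge2$ and $(p_1;\dots;p_{m-1})>1$, then $\Vert T_{\chi(z)\omega}(x)\Vert_p\preceq[x]$.
\end{proposition}
\begin{proof}
\emph{Step 1: sorting the scales.} For a dyadic interval $I$, let $\eta(I)$ be the supremum over $t'\in2I$ of the norm $\Vert\omega\Vert_\pi$ in Lemma \ref{Lem=OneScale} with $h=|I|$. Then $\eta(I)\le C_0$ for a constant $C_0$. For $l\ge0$ let $\mathcal A_l$ be the set of $I$ with $2^{-l-1}C_0<\eta(I)\le2^{-l}C_0$.

Let $I\in\mathcal A_l$ and $y\in3I$. Apply Lemma \ref{Lem=OneScale}(3) with $D$ a power of $2$ equal to a large constant times $2^{3l}$. It gives $2^{-4nl}\preceq\beta(y,4D|I|)$. By Lemma \ref{Lem=Sparse} there is a constant $C\ge1$ such that
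\begin{equation}\label{Eqn=Overlap}
\sum_{I\in\mathcal A_l}1_{3I}\le L_l:=2^{C(l+1)} .
\end{equation}

At each dyadic scale take a smooth partition of unity $(\varphi_I)$ with $\varphi_I\ge0$ supported in $2I$ and $|\varphi_I'|\preceq1/|I|$. Take a smooth $\gamma\ge0$ supported in $[\frac12,2]$ with $\sum_k\gamma(2^{-k}a)=1$ for $a>0$. Put
\[
Z_l(t,t')=\sum_{I\in\mathcal A_l}\varphi_I(t')\,\gamma(|t-t'|/|I|).
\]
Then $\Vert Z_l\Vert_\HM\preceq1$ and $\omega=\sum_lZ_l\omega$. Only finitely many intervals contribute on the spectrum of $A$. We discard the others, so that each $\mathcal A_l$ is finite.

\emph{Step 2: $Z_l\omega$ is small in the Banach range.} We first claim that
\begin{equation}\label{Eqn=Slice}
\sup_{t'}\Vert(Z_l\omega)(\,\cdot\,,t')\Vert_\pi\preceq(l+1)^m2^{-l}.
\end{equation}
Take $t'=0$. Then $Z_l\omega=\sum_{k\in\mathcal K}\gamma_k(t)\omega$, where $|\mathcal K|\le L_l$ and $0\le\gamma_k\le1$ is supported in the shell of scale $2^k$. On each of these shells $\Vert\omega\Vert_\pi\preceq2^{-l}$.

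Put $D=(2^lL_l)^3$ and $W_k=\{2^k/D\le|\lambda|\le2^kD\}$. In the $k$-th term, split the range of each of $\lambda_0,\dots,\lambda_{m-3}$ into $W_k$, the part outside $W_k$, and the part inside it. Delete the outer parts, and on the inner parts set the variable equal to $0$ in $\omega$. By Lemma \ref{Lem=OneScale}(2) the total error is $\preceq L_lD^{-1/3}=2^{-l}$.

Divide $\mathcal K$ into $\preceq l+1$ classes, in each of which the sets $W_k$ are disjoint. Fix a class, and fix which variables are inner. The corresponding sum over $k$ is a product of factors of two kinds.

One factor is block diagonal in the variables that are not inner, $t$ among them. Its blocks are supported on powers of $W_k$ and have norm $\preceq2^{-l}$. The norm of such a function is at most the largest norm of a block. To see this, write the blocks as expectations of elementary tensors on independent probability spaces, and glue the factors along the sets $W_k$. Then multiply by the indicator that all variables lie in the same $W_k$, which has norm $1$ by averaging over random signs.

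The other factors are the indicators $1_{|\lambda|<2^{k(t)}/D}$, one for each inner variable $\lambda$, where $k(t)$ is the index of the shell containing $t$. Each has the form $1_{\alpha(\lambda)\le\alpha'(t)}$ with $\alpha,\alpha'$ taking values in $\{0,\dots,L_l+1\}$. Its norm is $\preceq\log L_l\preceq l+1$, by the estimate of the Dirichlet kernel. This proves \eqref{Eqn=Slice}.

For any symbol $\Omega$ in $\lambda_0,\dots,\lambda_{m-1}$,
\[
T_\Omega(x_1,\dots,x_{m-1})E(t')=T_{\Omega(\,\cdot\,,t')}(x_1,\dots,x_{m-2})\,x_{m-1}E(t').
\]
Summing squared $S_2$-norms over $t'$, we see that \eqref{Eqn=Slice} bounds the norm of
\[
T_{Z_l\omega}:S_\infty\times\dots\times S_\infty\times S_2\to S_2 .
\]
By Theorems \ref{Thm=PSS} and \ref{Thm=CGPT}, this map is also bounded, uniformly in $l$, for all finite exponents whose H\"older combination exceeds $1$. These exponents form an open set. Multilinear complex interpolation gives $\varepsilon>0$ such that
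\begin{equation}\label{Eqn=Small}
\Vert Z_l\omega\Vert_{\m_{p_1,\dots,p_{m-1}}}\preceq2^{-\varepsilon l}.
\end{equation}

\emph{Step 3: separating the cutoff.} Take smooth functions $\tilde\varphi_I$ with $1_{2I}\le\tilde\varphi_I\le1_{3I}$ and $|\tilde\varphi_I'|\preceq1/|I|$. Take a smooth nonincreasing $\sigma$ that equals $1$ on $[0,\frac1{10}]$ and $0$ on $[\frac12,\infty)$. Define a smooth count of the relevant scales above $a\ge0$ by
\[
\Lambda(t',a)=\sum_{I\in\mathcal A_l}\tilde\varphi_I(t')\,\sigma(a/|I|).
\]
It is nonincreasing in $a$, and $0\le\Lambda\le L_l$ by \eqref{Eqn=Overlap}. Only intervals with $|I|\approx a$ contribute to $\partial_a\Lambda$, and only those with $|I|\ge2a$ contribute to $\partial_{t'}\Lambda$. Hence $a(|\partial_a\Lambda|+|\partial_{t'}\Lambda|)\preceq1$, and
\[
\Vert e^{i\xi\Lambda(t',|t-t'|)}\Vert_\HM\preceq1+|\xi| .
\]

Choose a smooth $F$ supported in $[0,L_l+1]$ and equal to $1$ on $[1,L_l]$, whose two transitions have a fixed shape. Then $\int|\widehat F(\xi)|(1+|\xi|)^2d\xi\preceq\log L_l$. So
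\[
c_l=F\big(\Lambda(t',|t'-r|)-\Lambda(t',|t-t'|)\big)\quad\text{satisfies}\quad\Vert c_l\Vert_{\mathcal C}\preceq l+1 .
\]
If $|z|\ge1$, the argument of $F$ is nonpositive, so $c_l=0$. If $Z_l(t,t')\ne0$ and $\chi(z)\ne0$, there is $I\in\mathcal A_l$ with $t'\in2I$, $|t-t'|\ge|I|/2$ and $|t'-r|\le|I|/50$. This interval contributes $1$ to the argument of $F$, and no interval contributes a negative amount. So $c_l=1$ there.

Let $h$ be smooth and compactly supported, with $h=1-\chi$ on $[-1,1]$. We have shown that
\[
\chi(z)\,\omega=\sum_{l\ge0}c_l\,(1-h(z))\,Z_l\omega .
\]
By H\"older's inequality, \eqref{Eqn=Small} also bounds the $\m_{p_1,\dots,p_m}$-norm of $Z_l\omega$, regarded as a symbol independent of $r$. Lemma \ref{Lem=Module}(1) and (2) now give
\[
\Vert T_{\chi(z)\omega}(x)\Vert_p^p\preceq\sum_{l\ge0}\big((l+1)2^{-\varepsilon l}\big)^p[x]^p\preceq[x]^p.\qedhere
\]
\end{proof}

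\subsection{Induction}
For $2\le m\le n$ let $\mathcal S_m$ be the set of symbols
\[
f[\lambda_0,\lambda_1^{(\mu_1)},\dots,\lambda_{m-1}^{(\mu_{m-1})},\lambda_m],\qquad\mu_i\ge1,\quad\sum_i\mu_i=n-1 .
\]
Thus $\mathcal S_2=\{\phi\}$ and $\mathcal S_n=\{f^{[n]}\}$. Call $(p_1,\dots,p_m)$ \emph{admissible} if
\[
\theta_i>0,\qquad\sum_i\theta_i=\frac1p,\qquad\theta_1,\theta_m>\frac1p-1 .
\]
The last condition says that $(p_2;\dots;p_m)>1$ and $(p_1;\dots;p_{m-1})>1$. If $m\ge3$, replacing two adjacent exponents by their H\"older combination preserves admissibility.

\begin{theorem}\label{Thm=Step}
Let $m\ge3$. Assume that all symbols in $\mathcal S_{m-1}$ have norm $\preceq1$ for all admissible exponents. If $\Phi\in\mathcal S_m$ and $(p_1,\dots,p_m)$ is admissible with $p_m\ge2$, then $\Vert T_\Phi(x)\Vert_p\preceq[x]$.
\end{theorem}
\begin{proof}
Write $\Phi=f[\bl,t^{(\mu)},t'^{(M-\mu)},r]$ with $1\le\mu<M$. Put
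\[
\Phi_j=f[\bl,t^{(j)},t'^{(M-j)},r]\quad(0\le j\le M),\qquad\Psi_j=f[\bl,t^{(j)},t'^{(M+1-j)}]\quad(1\le j\le M).
\]
Then $\Phi=\Phi_\mu$, and \eqref{Eqn=Remove} gives
\begin{equation}\label{Eqn=ThreeTerm}
(r-t')\Phi_j=(r-t)\Phi_{j+1}+(t-t')\Psi_{j+1}\qquad(0\le j<M).
\end{equation}

On the support of $\chi$ put $u=z/(1+z)=(r-t')/(r-t)$. There \eqref{Eqn=ThreeTerm} reads $\Phi_{j+1}=u\Phi_j+(1-u)\Psi_{j+1}$. So for $j\ge1$ the difference $\Phi_j-\Psi_j$ is a combination of $\Phi_0,\Psi_1,\dots,\Psi_M$, whose coefficients are polynomials in $u$ vanishing at $u=0$. We use this for $j=\mu$ and $j=M$.

For $z\ne0$ put $v=1+1/z$. There \eqref{Eqn=ThreeTerm} reads $\Phi_j=v\Phi_{j+1}+(1-v)\Psi_{j+1}$. So $\Phi_\mu-v^{M-\mu}\Phi_M$ is a combination of the $\Psi_j$, whose coefficients are polynomials in $v$ vanishing at $v=1$, that is, at $z=\infty$.

Combining the two expansions with the weights $\chi$ and $1-\chi$, we find
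\begin{equation}\label{Eqn=Reduction}
\Phi=c_*(z)\Phi_M+c_0(z)\Phi_0+\sum_{j=1}^Mc_j(z)\Psi_j+\chi(z)\sum_{j=\mu}^{M-1}(\Psi_j-\Psi_{j+1}).
\end{equation}
Here $c_*=\chi+(1-\chi)v^{M-\mu}$ is smooth on the projective line, and $c_0,\dots,c_M$ are smooth and vanish at $0$ and $\infty$.

The symbol $\Phi_M$ does not involve $t'$ and belongs to $\mathcal S_{m-1}$. So the first term gives
\[
T_{\Phi_M}\big(x_1,\dots,x_{m-2},T_{c_*(z)}(x_{m-1},x_m)\big),
\]
which is bounded by the hypothesis and Lemma \ref{Lem=Module}(3).

The symbol $\Phi_0$ does not involve $t$ and belongs to $\mathcal S_{m-1}$. It acts on the product of the two inputs adjacent to $t$, so $\Vert\Phi_0\Vert_{\m_{p_1,\dots,p_m}}\preceq1$ by the hypothesis. The $\Psi_j$ do not involve $r$, so $\Vert\Psi_j\Vert_{\m_{p_1,\dots,p_m}}\preceq1$ by Theorem \ref{Thm=PSS} and H\"older's inequality. Lemma \ref{Lem=Module}(1) and (2) therefore bound the second and third terms of \eqref{Eqn=Reduction}.

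Finally, each $\Psi_j-\Psi_{j+1}$ has the form \eqref{Eqn=Omega}, and Proposition \ref{Prop=Paraproduct} bounds the last term.
\end{proof}

\section{Main result and consequences}\label{Sect=Main}

\begin{theorem}\label{Thm=Main}
Let $2\le m\le n$, let $\Phi\in\mathcal S_m$, and let $(p_1,\dots,p_m)$ be admissible. If $m\ge3$, assume that $p>\frac23$. Then
\[
V_p(f)\le\Vert\Phi\Vert_{\m_{p_1,\dots,p_m}}\preceq V_p(f).
\]
\end{theorem}
\begin{proof}
Let $e$ be a unit eigenvector of $A$ with eigenvalue $t$. Then
\[
T_\Phi(u\otimes e,\,e\otimes e,\dots,e\otimes e,\,e\otimes v)=\phi_t\circ(u\otimes v).
\]
This gives the lower bound.

For the upper bound assume $V_p(f)\le1$ and use induction on $m$. The case $m=2$ is Theorem \ref{Thm=Bilinear}. Let $m\ge3$. By Lemma \ref{Lem=Restricted} it is enough to prove the restricted estimate at every admissible $\theta$. Taking adjoints reverses the order of the variables and preserves $\mathcal S_m$, so Theorem \ref{Thm=Step} has a mirror image. Any two of the $\theta_i$, other than the pair $\theta_1,\theta_m$, have sum less than $1$. Hence the following three cases are exhaustive.

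\emph{Case 1: $\theta_{m-1},\theta_m\le\frac12$, or $\theta_1,\theta_2\le\frac12$.} Use Theorem \ref{Thm=Step} or its mirror image, together with the first part of Lemma \ref{Lem=Row}.

\emph{Case 2: $m=3$ and $\theta_2>\frac12$.} Then $\theta_1,\theta_3<\frac12$. Fix $A$, and fix $x_1,x_3$ of norm one in $S_{p_1},S_{p_3}$. Let $\Gamma<\infty$ be the least constant with $\Vert T_\Phi(x_1,x,x_3)\Vert_p\le\Gamma R^{\theta_2}$ for all $R$-contractions $x$. Write $x=d+a+b+g$ as in Lemma \ref{Lem=Decompose}. By Lemma \ref{Lem=Row},
\[
\Vert d\Vert_{p_2,\row}+\Vert a\Vert_{p_2,\row}+\Vert b^*\Vert_{p_2,\row}\preceq_LR^{\theta_2}.
\]
So Theorem \ref{Thm=Step} handles $d$ and $a$, and its mirror image handles $b$. Since $\rank g\preceq LR$, the estimate \eqref{Eqn=Absorb} gives
\[
\Vert T_\Phi(x_1,g,x_3)\Vert_p\preceq L^{\theta_2-1}\Gamma R^{\theta_2}.
\]
For a large fixed $L$ we obtain $\Gamma^p\le C+\frac12\Gamma^p$, and so $\Gamma\preceq1$.

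\emph{Case 3: $\theta_1,\theta_m>\frac12$.} The other $\theta_i$ are then less than $\frac12$. Lower $\theta_m$ to $\frac12$ and raise $\theta_1$ by the same amount. The new tuple is admissible because $\frac1p-1<\frac12$, and it falls under Case 1. So does the tuple obtained by lowering $\theta_1$ to $\frac12$ and raising $\theta_m$. The original tuple is a convex combination of these two.
\end{proof}

Theorem \ref{Thm=Intro} is the case $m=n$, by Lemma \ref{Lem=Comparison}.

For Hermitian matrices $A,X$ of the same size, let
\[
\mathcal R_n(A,X)=f(A+X)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{d\varepsilon^k}f(A+\varepsilon X)\Big|_{\varepsilon=0}.
\]

\begin{corollary}\label{Cor=Taylor}
Let $n-1<\rho<n$ and $p=\rho/n$. The following are equivalent, with comparable best constants. All inequalities are required for Hermitian matrices of every size.
\begin{enumerate}
\item $\Vert\mathcal R_n(A,X)\Vert_p\le C\Vert X\Vert_\rho^n$ for all $A$ and $X$.
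\item The same inequality holds for all $A$ and all $X$ of rank one.
\item $V_p(f)\le C$.
\item $\Vert g_t(A)-g_t(B)\Vert_p\le C\Vert A-B\Vert_p$ for all $A,B$ and all $t\in\R$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the standard formula $\mathcal R_n(A,X)=T_{f^{[n]}}(X,\dots,X)$, with $A_0=A+X$ and $A_1=\dots=A_n=A$, see \cite[Chapter 5]{ST}. The exponents $p_i=\rho$ satisfy the hypotheses of Theorem \ref{Thm=Intro}. So (3) implies (1), which implies (2).

Assume (2). Replacing $X$ by $\varepsilon X$ and letting $\varepsilon\to0$ gives $\Vert T_{f^{[n]}}(X,\dots,X)\Vert_p\le C\Vert X\Vert_\infty^n$ for Hermitian $X$ of rank one, now with all $A_i=A$. Take $A=A'\oplus t$ and $X=w\otimes w$, where $w=\sqrt\alpha\,u\oplus1$, $\Vert u\Vert=1$ and $0\le\alpha\le1$. The compression of $T_{f^{[n]}}(X,\dots,X)$ to the first summand is a polynomial in $\alpha$ of degree at most $n$. Its linear coefficient is $\phi_t\circ(u\otimes u)$. By Lagrange interpolation at $n+1$ fixed points, this coefficient has $S_p$-norm $\preceq C$. Polarization gives (3).

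The same formula with $n=1$, applied to $g_t$, shows that (3) implies (4). Conversely, differentiating $g_t(A+\varepsilon X)$ at $0$ shows that (4) bounds $\phi_t\circ X$ for Hermitian $X$. This gives (3).
\end{proof}

Any criterion for the linear problem now yields a multilinear one. We illustrate this with the theorem of McDonald and Sukochev \cite{MS}, which bounds the $S_p$-Lipschitz constant of $g$ by a multiple of $\Vert g'\Vert_\infty+\Vert g\Vert_{\dot B^{1/p}_{p^\sharp,p}}$.

\begin{corollary}\label{Cor=Besov}
For exponents as in Theorem \ref{Thm=Intro},
\[
\Vert f^{[n]}\Vert_{\m_{p_1,\dots,p_n}}\preceq\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\dot B^n_{\infty,p}} .
\]
\end{corollary}
\begin{proof}
Let $f_k$ be the Littlewood--Paley pieces of $f$. If the right hand side is finite, then $f^{(n)}=c+\sum_kf_k^{(n)}$, where $c$ is a constant bounded by a multiple of the right hand side. Hence $V_p(f)^p\le|c|^p+\sum_kV_p(f_k)^p$. By dilation it suffices to show that $V_p(f_0)\preceq\Vert f_0\Vert_\infty$.

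The function $g_t$ formed with $f_0$ is entire of exponential type at most $2$. Bernstein's inequality and Taylor's formula give $|g_t(s)|\preceq\Vert f_0\Vert_\infty(1+|s-t|)^{-1}$. Since $p^\sharp>1$, it follows that
\[
\Vert g_t'\Vert_\infty+\Vert g_t\Vert_{\dot B^{1/p}_{p^\sharp,p}}\preceq\Vert g_t\Vert_{L^{p^\sharp}}\preceq\Vert f_0\Vert_\infty .
\]
Now apply \cite{MS}, and the implication from (4) to (3) in Corollary \ref{Cor=Taylor}, whose proof is valid for every $p$.
\end{proof}

As $\dot B^{n-1+1/p}_{p^\sharp,p}\subset\dot B^n_{\infty,p}$, this contains the theorem of \cite{CH} for these exponents, with smoothness $n$ in place of $n-1+\frac1p$.

\section{Discussion}\label{Sect=Discussion}

Theorem \ref{Thm=Intro} identifies the multilinear class exactly, in terms of the linear class of $S_p$-operator Lipschitz functions. We have made no attempt here to describe that linear class further.

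The theorem does not cover all the exponents in \cite{CH}. We have not treated $p=1$, where the proof of Lemma \ref{Lem=Sparse} fails. Nor have we treated the boundary cases in which $(p_2;\dots;p_n)$ or $(p_1;\dots;p_{n-1})$ equals $1$. For $n\ge3$ we also assumed $p>\frac23$. This assumption is used only in Case 3 of the proof of Theorem \ref{Thm=Main}. Without it, admissibility forces both outer exponents to be less than $2$, and then the column estimate of Lemma \ref{Lem=Row} is not available.

\begin{question}
Let $n\ge3$. Does Theorem \ref{Thm=Intro} remain true for admissible exponents with $\frac12<p\le\frac23$? Which testing condition is the right one when the exponents are not admissible?
\end{question}

\end{document}
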